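# A test-function proof of intrinsic ultracontractivity for Lévy processes on bounded open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that a Lévy process whose Lévy measure has a ball around the origin in its support is intrinsically ultracontractive on every bounded, roughly connected open set. We give a short proof, which applies Dynkin's formula to one test function. The same formula gives positivity of the Dirichlet heat kernel. The argument also proves intrinsic ultracontractivity in the setting of their second theorem, without its symmetry, boundary or integrability assumptions. Finally, we show that the explicit bound in their main theorem is false as printed, because a constant factor is missing from a time argument. Their proof gives the factor $1/3$, and ours gives every factor below $1$.

## 1. Introduction

### Setting

Let $X$ be a Lévy process in $\mathbb R^d$, not necessarily symmetric, with characteristic exponent $q$ and Lévy measure $\nu$. Throughout, $X_t-X_0$ has a bounded density $p_t$ for every $t>0$. Put
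$$H(t)=\int_{\mathbb R^d}e^{-t\operatorname{Re}q(\xi)}\,d\xi .$$
Plancherel's theorem gives $H(t)=(2\pi)^d\|p_{t/2}\|_2^2<\infty$. By Fourier inversion, we may take $p_t$ continuous, and $p_t\le H(t)$.

Let $D$ be a nonempty bounded open set and $\tau$ the first exit time from $D$. Put $P_tg(x)=\mathbb E^x[g(X_t);\,t<\tau]$ for $x\in D$. Hats refer to the dual process, whose Lévy measure is $\hat\nu(A)=\nu(-A)$. Two standard facts are needed to state the theorem. We recall their proofs in Section 3.

**(K)** $P_t$ has a kernel $p^D_t(x,y)\le H(t)$ that is continuous on $D\times D$ and satisfies the Chapman–Kolmogorov equation. The kernel of $\hat P_t$ is $p^D_t(y,x)$.

**(G)** If $p_t^D>0$ for all $t>0$, then there are $\lambda>0$ and bounded, continuous, strictly positive functions $\phi,\hat\phi$ on $D$, the *ground states*, such that
$$P_t\phi=e^{-\lambda t}\phi,\qquad \hat P_t\hat\phi=e^{-\lambda t}\hat\phi .$$

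The semigroup is *intrinsically ultracontractive* (IU) if $p^D_t(x,y)\le C(t)\phi(x)\hat\phi(y)$ for every $t>0$. This notion is due to Davies and Simon [DS] and, in the non-symmetric case, to Kim and Song [KS1].

We use the following hypotheses from [CW].

**(A1)** $B(0,R_0)\subset\operatorname{supp}\nu$ for some $R_0>0$.

**(RC)** Any two components of $D$ are joined by a finite chain of components in which consecutive ones are at distance less than $R_0$.

**(A2)** $\operatorname{supp}\nu$ contains annuli $\{r_1\le|z|\le r_2\}$, $0<r_1<r_2$, with $r_2$ arbitrarily small.

### Results

**Theorem 1.** *Assume either*

*(a) (A1) and (RC), or*

*(b) (A2) and that $D$ is connected.*

*Then $p_t^D>0$ for all $t>0$, and $(P_t)$ is IU. More precisely, there is a constant $c$ such that for all $\theta\in(0,1)$, $t>0$ and $x,y\in D$,*
$$p^D_t(x,y)\le \frac{c}{(1-\theta)^2}\,\frac{e^{-\lambda t}}{(t\wedge1)^2}\,H\big(\theta(t\wedge1)\big)\,\phi(x)\hat\phi(y).\tag{1}$$

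Case (a) is the main theorem of Chen and Wang [CW, Theorem 1.1], with one necessary correction. Their estimate is printed as
$$p^D_t(x,y)\le \frac{c\,e^{-\lambda t}}{(t\wedge1)^2}\,H(t\wedge1)\,\phi(x)\hat\phi(y),\tag{2}$$
whereas their proof establishes (1) with $\theta=1/3$.

If $H(t/2)\le CH(t)$ on $(0,1]$, then (1) implies (2). This holds, for example, when $\operatorname{Re}q(\xi)\asymp|\xi|^\alpha$ for large $|\xi|$. In general (2) is false, and no other power of $t\wedge1$ repairs it.

**Theorem 2.** *Let $D=(0,1)$ and $k\ge1$. There is a symmetric Lévy process on $\mathbb R$ that satisfies (A1), has bounded, continuous, strictly positive densities, and for some $c>0$ and all small $t$ satisfies*
$$\sup_{x\in D}\frac{p^D_t(x,x)}{\phi(x)^2}\ge c\,t^{-k-1}H(t).$$
*In particular, taking $k=2$ disproves (2).*

### Previous work and what is new

For symmetric stable processes, IU was proved by Chen and Song [CS] on bounded $C^{1,1}$ domains and by Kulczycki [K] on all bounded open sets. Grzywny [G] extended Kulczycki's method to symmetric Lévy processes, and Kim and Song [KS2] extended it to non-symmetric ones. For jumps of bounded range, these extensions assumed that $D$ is Lipschitz or $\kappa$-fat. Chen and Wang removed the boundary assumption. Theirs is the only proof of case (a) that I know.

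The heart of the theorem is the inequality $\mathbb E^x\tau\le C\phi(x)$. Following [K, G, KS2], Chen and Wang prove it through four lemmas [CW, Lemmas 2.1 and 3.1–3.3]. They construct nested unions of balls and cut the path at two interlaced infinite sequences of stopping times. They then compare the pieces using the Ikeda–Watanabe formula and the strong Markov property. The convergence of the stopping times is quoted from [KS2], and the large-time estimate from [KS1]. Positivity of $p^D_t$ takes a further construction with chains of balls and stopping times [CW, Proposition 2.3].

Here the four lemmas are replaced by one pointwise inequality,
$$1\le Lf+K\phi\quad\text{on }D,$$
where $L$ is the generator and $f\in C_c^\infty(D)$. It follows from compactness of $\partial D$. The proof of Theorem 1, including positivity, uses no stopping time other than $\tau$, no Lévy system and no earlier result on IU.

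Theorem 2 and case (b) also appear to be new. Under (b), [CW, Theorem 1.2] obtains IU from super Poincaré inequalities. It additionally assumes that $X$ is symmetric, that all powers of $|\log\operatorname{dist}(\cdot,\partial D)|$ are integrable on $D$, and that $q$ satisfies an integral condition.

The ingredients have precedents. Adding an interior bump to a barrier is a familiar device in nonlocal Hopf lemmas; see, for example, [DP]. Dynkin's formula with bump functions is used for boundary Harnack inequalities in [BKK]. Step 3 below is the standard reduction used in [G, CW]. The positivity argument adapts the usual proof of the nonlocal strong maximum principle, whose relation to irreducibility is discussed in [KK].

## 2. Proof of the estimate

In this section we use (K) and the ground states, as does [CW, Section 3]. Section 3 supplies them independently.

For $f\in C_c^\infty(\mathbb R^d)$, the generator of $X$ is
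$$Lf(x)=\tfrac12\operatorname{tr}\big(Q\nabla^2f(x)\big)+b\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-z\cdot\nabla f(x)\mathbf 1_{|z|\le1}\big)\,\nu(dz),$$
with $Q$ nonnegative definite. The function $Lf$ is bounded and continuous. At a minimum of $f$, the gradient vanishes and the Hessian is nonnegative definite. Hence
$$f\ge0,\ \ f(x)=0\quad\Longrightarrow\quad Lf(x)\ge\int f(x+z)\,\nu(dz)\ge0.\tag{3}$$
If $f\in C_c^\infty(D)$, then $f(X_\tau)=0$ on $\{\tau<\infty\}$. So Dynkin's formula at time $t\wedge\tau$ reads
$$P_tf-f=\int_0^tP_sLf\,ds\quad\text{on }D.\tag{4}$$

The hypotheses of Theorem 1 imply that
$$\nu(D-x)>0\quad\text{and}\quad\hat\nu(D-x)>0\qquad\text{for all }x\in\partial D.\tag{5}$$
Indeed, in case (a) the open set $D-x$ meets $B(0,R_0)$. In case (b) it is connected and has $0$ on its boundary, so it meets every sufficiently small sphere centred at $0$.

**Step 1: the test function.** By (3) and (5), for each $x\in\partial D$ there is a nonnegative $f_x\in C_c^\infty(D)$ with $Lf_x(x)>1$. Finitely many of the open sets $\{Lf_x>1\}$ cover $\partial D$. Let $f$ be the sum of the corresponding $f_x$. Each $Lf_x$ is nonnegative on $\partial D$ by (3), so $Lf>1$ on $\partial D$.

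Thus $\{x\in\overline D: Lf(x)\le1\}$ is a compact subset of $D$, and $\phi$ is bounded away from zero on it. For a sufficiently large $K>0$,
$$1\le Lf+K\phi\quad\text{on }D.\tag{6}$$

**Step 2: the mean exit time.** Apply $\int_0^tP_s\,ds$ to (6) and use (4):
$$\mathbb E^x[\tau\wedge t]\le P_tf(x)-f(x)+\frac K\lambda\,\phi(x).$$
Since $f$ is at most a constant multiple of $\phi$, we have $P_tf\to0$ as $t\to\infty$. Therefore $\mathbb E^x\tau\le K\phi(x)/\lambda$. The same argument applies to the dual process, so for some $C$,
$$\mathbb E^x\tau\le C\phi(x),\qquad \hat{\mathbb E}^x\tau\le C\hat\phi(x),\qquad x\in D.$$

**Step 3: the kernel.** Markov's inequality gives $P_s1\le C\phi/s$. Hence, for $r\ge s>0$,
$$P_r1=P_{r-s}P_s1\le Cs^{-1}e^{-\lambda(r-s)}\phi,$$
and likewise for $\hat P_r1$. Take
$$u=\theta(t\wedge1),\qquad r=\tfrac12(t-u),\qquad s=\tfrac12(1-\theta)(t\wedge1).$$
Then $2(r-s)=(t-1)_+$, and
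$$\begin{aligned}
p^D_t(x,y)&=\iint p^D_r(x,z)\,p^D_u(z,w)\,p^D_r(w,y)\,dz\,dw\\
&\le H(u)\,P_r1(x)\,\hat P_r1(y)\\
&\le C^2s^{-2}e^{-\lambda(t-1)}H(u)\,\phi(x)\hat\phi(y).
\end{aligned}$$
This is (1), with $c=4C^2e^\lambda$. ∎

**Remark.** Only (5) was used here. So (1) holds whenever $p_t^D>0$ for all $t$ and both $X$ and its dual can jump into $D$ from every boundary point.

## 3. Positivity and the standard facts

### 3.1. Positivity of the kernel

We show that $p^D_t>0$ under (a) or (b), using (3), (4) and (K). Fix $x\in D$ and $t>0$. Let $S$ be the support, relative to $D$, of the measure $P_t(x,\cdot)$. We claim that
$$y\in S,\quad w\in D,\quad w-y\in\operatorname{supp}\nu\quad\Longrightarrow\quad w\in S.\tag{7}$$

Suppose $w\notin S$, and choose a nonnegative $f\in C_c^\infty(D\setminus S)$ with $f(w)>0$. Then $P_tf(x)=0$. By (4), bounded convergence and $X_{t-}=X_t$ a.s.,
$$0\ge\lim_{h\downarrow0}\frac{P_tf(x)-P_{t-h}f(x)}h=\mathbb E^x[Lf(X_t);\,t\le\tau].$$
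On $\{t\le\tau\}$ we have $X_t\in S\cup D^c$ a.s., so $f(X_t)=0$. By (3) the integrand is nonnegative, and therefore it vanishes a.s. Since $Lf$ is continuous, $Lf=0$ on $S$. But (3) gives $Lf(y)>0$. This contradiction proves (7).

Next, *$S$ is either empty or all of $D$.*

- In case (a), (7) gives $D\cap B(y,R_0)\subset S$ for every $y\in S$. So $S$ is open and closed in $D$, and it contains every component at distance less than $R_0$ from it. Now apply (RC).
- In case (b), let $y\in S$. Choose an annulus $A\subset\operatorname{supp}\nu$ so small that $y+A$ and $y+A+A$ lie in $D$. Two applications of (7) show that $S$ contains $y+A+A$, which is a neighbourhood of $y$. So $S$ is open and closed in the connected set $D$.

To exclude $S=\emptyset$, take an open ball $B\ni x$ with $\overline B\subset D$. By translation invariance and right continuity of paths, there is $n$ such that $\mathbb P^y(\tau>t/n)>0$ for all $y\in B$. The dichotomy, applied to $y$ and $t/n$, gives $P_{t/n}\mathbf 1_B>0$ on $B$. Iterating, we get $P_t\mathbf 1_B(x)>0$. Thus $S=D$.

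The hypotheses also hold for the dual process. Hence, for any $x,y\in D$, the open sets
$$\{z:p^D_{t/2}(x,z)>0\}\quad\text{and}\quad\{z:p^D_{t/2}(z,y)>0\}$$
are dense in $D$. Their intersection is open and nonempty, so Chapman–Kolmogorov gives $p^D_t(x,y)>0$. Together with (G) and Section 2, this proves Theorem 1. ∎

### 3.2. The facts (K) and (G)

These belong to the setting of [CW]. We include the arguments for completeness.

*Proof of (K).* For $|g|\le1$ and $0<s<t$, the Markov property gives
$$\Big|P_tg(x)-\int_Dp_s(z-x)P_{t-s}g(z)\,dz\Big|\le\mathbb P^x(\tau\le s).$$
The right side tends to $0$ as $s\downarrow0$, locally uniformly in $D$. Translations are continuous in $L^1$, so $x\mapsto P_t(x,\cdot)$ is continuous on $D$ in total variation. The same holds for $\hat P_t$.

Since $P_{t/3}(z,dw)\le H(t/3)\,dw$, the operator $P_{t/3}$ has a bounded, jointly measurable kernel $\kappa$. The function
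$$p_t^D(x,y):=\iint P_{t/3}(x,dz)\,\kappa(z,w)\,\hat P_{t/3}(y,dw)$$
is then continuous. Hunt's switching identity $\int_Dg\,P_th=\int_Dh\,\hat P_tg$ [B, Theorem II.5] shows that $p_t^D(x,\cdot)$ is a density of $P_t(x,\cdot)$. The remaining assertions of (K) follow almost everywhere, and hence everywhere by continuity. ∎

*Proof of (G).* We use Jentzsch's theorem [Sch, Theorem V.6.6]. For a compact integral operator on $L^2(D)$ with strictly positive kernel, the spectral radius is a positive eigenvalue, and its eigenspace is spanned by an a.e. positive function.

Apply this to the Hilbert–Schmidt operator $P_1$ and its adjoint $\hat P_1$. Call their common spectral radius $e^{-\lambda}$ and the eigenfunctions $\phi,\hat\phi$. Since $P_t$ commutes with $P_1$, we have $P_t\phi=a(t)\phi$, where $0<a\le1$ and $a(s+t)=a(s)a(t)$. So $a(t)=e^{-\lambda t}$. The version $e^\lambda P_1\phi$ of $\phi$ is bounded, continuous and strictly positive. The same applies to $\hat\phi$.

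Finally, $\operatorname{Re}q>0$ off the origin because $X_t$ has a density. Thus $e^{-\lambda t}\le|D|H(t)\to0$ as $t\to\infty$, and $\lambda>0$. ∎

## 4. Proof of Theorem 2

This section is not needed for Theorem 1. It shows why (2) must be corrected.

Put $\beta=1+1/k$. Let $X$ have exponent $q(\xi)=\int(1-\cos\xi z)\,\nu(dz)$, where
$$\nu(dz)=\frac{\beta}{2|z|}\Big(\log\frac1{|z|}\Big)^{\beta-1}\mathbf 1_{0<|z|<1}\,dz.$$
Then
$$N(r):=\nu(\{|z|>r\})=(\log(1/r))^\beta,\qquad 0<r\le1.$$
Below, $c$ and $C$ denote positive constants independent of $t$ and $x$.

**The hypotheses.** Clearly (A1) and (RC) hold. For every $M$, the density of $\nu$ exceeds $M/|z|$ near $0$. Since $\int_0^R(1-\cos v)\,dv/v\sim\log R$, it follows that $q(\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$. Hence $H(t)<\infty$ for every $t>0$. So $p_t$ exists and is bounded and continuous, with $p_t(0)=H(t)/(2\pi)$.

A symmetric Lévy process whose Lévy density is nonincreasing in $|z|$ has unimodal laws ([W]; see also [Sa, §54]). Thus $p_t(z)$ is nonincreasing in $|z|$. It is strictly positive, since a nondegenerate infinitely divisible law has unbounded support. Monotonicity also gives
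$$p_s(z)\le\frac1{2|z|},\qquad s>0,\ z\ne0.\tag{8}$$

**Choice of the point.** For $R\ge e$ and $|\xi|\le R$,
$$q(\xi)\le2N(1/R)+\frac{R^2}2\int_{|z|\le1/R}z^2\,\nu(dz)\le C_1(\log R)^\beta .$$
For small $t$, choose $R$ with $\log R=(2C_1t)^{-k}$. Then
$$p_t(0)\ge\frac R\pi\,e^{-C_1t(\log R)^\beta}=\frac{\sqrt R}\pi .$$
Set $x_t=1/p_t(0)$. For small $t$ we have $x_t\in(0,\frac12)$ and $\log(1/x_t)\ge ct^{-k}$. Therefore
$$N(x_t)\ge c\,t^{-k-1}.\tag{9}$$

**A lower bound for the kernel.** By the strong Markov property and (8), for $x\in D$ and a.e. $y\in D$,
$$p^D_t(x,y)=p_t(y-x)-\mathbb E^x[p_{t-\tau}(y-X_\tau);\,\tau<t]\ge p_t(y-x)-\frac1{2\operatorname{dist}(y,D^c)}.$$
By continuity, the resulting inequality holds for all $y\in D$. Taking $x=y=x_t$ gives
$$p^D_t(x_t,x_t)\ge\frac{p_t(0)}2=\frac{H(t)}{4\pi}.\tag{10}$$

**An upper bound for the ground state.** We use Sparre Andersen's theorem [F, §§XII.7–8]. A random walk started at $0$, with a symmetric atomless step distribution, is positive at all the times $1,\dots,n$ with probability $\binom{2n}n4^{-n}\le n^{-1/2}$.

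Let $x\in D$ satisfy $N(x)\ge1$. Put $n=\lceil N(x)\rceil$ and $h=1/n$, so that $\frac12\le hN(x)\le1$. Consider the event that exactly one jump of modulus greater than $x$ occurs in $[0,h]$, and that this jump is positive. Its probability is
$$\tfrac12\,hN(x)\,e^{-hN(x)}\ge\frac1{4e}.$$
The process formed by the remaining jumps is symmetric and independent of this event. Hence $\mathbb P^0(X_h>x)\ge1/(8e)$.

If $X_h>x$ and the independent path $(x+X_{h+s}-X_h)_{0\le s\le1}$ stays in $D$, then $X_h,X_{2h},\dots,X_{nh}$ are all positive. Consequently,
$$\frac1{8e}\,\mathbb P^x(\tau>1)\le n^{-1/2}\le N(x)^{-1/2}.$$
It follows that
$$\phi(x)=e^\lambda P_1\phi(x)\le e^\lambda\|\phi\|_\infty\,\mathbb P^x(\tau>1)\le C\,N(x)^{-1/2}.$$
By (9), $\phi(x_t)^2\le Ct^{k+1}$ for small $t$. Together with (10), this proves Theorem 2. ∎

## References

[B] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

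[BKK] K. Bogdan, T. Kumagai, M. Kwaśnicki, Boundary Harnack inequality for Markov processes with jumps, *Trans. Amer. Math. Soc.* 367 (2015), 477–517.

[CS] Z.-Q. Chen, R. Song, Intrinsic ultracontractivity and conditional gauge for symmetric stable processes, *J. Funct. Anal.* 150 (1997), 204–239.

[CW] X. Chen, J. Wang, Intrinsic ultracontractivity for general Lévy processes on bounded open sets, *Illinois J. Math.* 58 (2014), 1117–1144; arXiv:1501.06130. Statements and numbering are quoted from the arXiv text.

[DP] A. DelaTorre, E. Parini, On Hopf's Lemma for sign-changing supersolutions to fractional Laplacian equations, arXiv:2504.19843.

[DS] E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984), 335–395.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

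[G] T. Grzywny, Intrinsic ultracontractivity for Lévy processes, *Probab. Math. Statist.* 28 (2008), 91–106; arXiv:math/0606659.

[K] T. Kulczycki, Intrinsic ultracontractivity for symmetric stable processes, *Bull. Polish Acad. Sci. Math.* 46 (1998), 325–334.

[KK] T. Klimsiak, T. Komorowski, Hopf type lemmas for subsolutions of integro-differential equations, arXiv:2102.08890.

[KS1] P. Kim, R. Song, Intrinsic ultracontractivity of non-symmetric diffusion semigroups in bounded domains, *Tohoku Math. J.* 60 (2008), 527–547.

[KS2] P. Kim, R. Song, Intrinsic ultracontractivity for non-symmetric Lévy processes, *Forum Math.* 21 (2009), 43–66.

[Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[Sch] H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.

[W] T. Watanabe, The isoperimetric inequality for isotropic unimodal Lévy processes, *Z. Wahrsch. Verw. Gebiete* 63 (1983), 487–499.
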